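\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath,enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{fact}[theorem]{Fact}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{sublemma}{Sublemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Ge}{\mathcal{G}_e}
\newcommand{\zp}{\mathbf{0}'_e}
\newcommand{\KK}{\mathcal{K}}
\newcommand{\Cp}{\operatorname{Cup}}
\newcommand{\Cut}{\operatorname{Cut}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ld}{\mathsf{d}}
\newcommand{\ls}{\mathsf{s}}
\newcommand{\lx}{\mathsf{x}}
\newcommand{\first}{\triangleright}
\newcommand{\last}{\triangleleft}

\title[Simultaneous cupping and two-quantifier theories]{Simultaneous cupping and the two-quantifier theory of the $\Sigma^0_2$ enumeration degrees}
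\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
The $\forall\exists$-theory of the upper semilattice of the $\Sigma^0_2$ enumeration degrees is undecidable. One existential variable suffices, and the join is needed only through the relation $\mathbf{x}\vee\mathbf{y}=\zp$. The result is obtained from a simultaneous cupping theorem, proved by forcing with generalized enumeration operators: finitely many $\Delta^0_2$ degrees have a common incomplete cupping partner above a given low degree unless they satisfy an analogue of Kalimullin's condition on pairs.
\end{abstract}

\maketitle

\section{Introduction}

Enumeration reducibility was introduced by Friedberg and Rogers \cite{FR} as a model of computation from positive information. The enumeration degrees of the $\Sigma^0_2$ sets are exactly the degrees below $\zp$. They form an upper semilattice $\Ge$, known as the \emph{local structure}. Slaman and Woodin \cite{SW} proved that its first-order theory is undecidable, and Ganchev and Soskova \cite{GSarith} that it is as complicated as true arithmetic.

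One then asks how many quantifiers it takes to reach undecidability. The existential theory is decidable, since every finite lattice embeds into $\Ge$ \cite{LS}. Kent \cite{Kent} showed that the three-quantifier theory is undecidable. The two-quantifier level has remained open (see \cite{Soskova}). It amounts to the following problem: given a finite structure $P$ and finite extensions $Q_1,\dots,Q_k$ of it, decide whether every embedding of $P$ extends to an embedding of some $Q_i$. For partial orders and $k=1$, Lempp, Slaman and Sorbi \cite{LSS} found a decision procedure. Recent work on Ahmad pairs \cite{GLNS,Rav} is directed towards the general case.

Since $\Ge$ is an upper semilattice, it is natural to pose the problem for finite upper semilattices as well. In that language the two-quantifier theory is decidable for the Turing degrees, by Jockusch and Slaman \cite{JS}, and for the hyperdegrees below Kleene's $\mathcal{O}$, by Barnes \cite{Barnes}. For the Turing degrees below $\mathbf{0}'$ it is decidable without the join \cite{LerS}, and partial results with the join are in \cite{DGLM}. The undecidability results of Miller, Nies and Shore \cite{MNS} use a second operation, extending the meet, so that finitely generated substructures may be infinite. With the join alone they are finite.

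The positive results with the join rest on coding in the style of Posner and Robinson \cite{PR}, which cups several degrees at once by a single incomplete degree. Ganchev, Shafer, Slaman, Sorbi and Soskova \cite[\S5.2]{GSSSS} recently used coding of this kind in the enumeration degrees, in order to build splitting classes. They force a generalized enumeration operator, and a condition may require all future axioms to use a given number. If the number is outside the oracle, such axioms are harmless. If it is inside, the requirement is a restraint that one can afford. They also observed \cite[\S5.3]{GSSSS} that Kalimullin's $\KK$-pairs prevent several natural classes from being splitting classes. In this paper we turn these two observations into a dichotomy, and we use the dichotomy to code an undecidable problem.

\subsection{The results}

Let $\Cp(\mathbf{x},\mathbf{y})$ be the relation $\mathbf{x}\vee\mathbf{y}=\zp$.

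\begin{theorem}\label{thm:main}
No algorithm decides which sentences
\[
(\forall y_1)\cdots(\forall y_n)(\exists x)\,\varphi,
\]
with $\varphi$ quantifier-free in the language $\{\leq,\Cp\}$, are true in $\Ge$. The same holds for the language $\{\leq,\vee\}$. In particular, the two-quantifier theory of the upper semilattice $\Ge$ is undecidable.
\end{theorem}

Both statements also hold for the $\Delta^0_2$ enumeration degrees. We do not settle the two-quantifier problem in the language $\{\leq\}$ alone.

In Section~\ref{sec:cup} we adapt the forcing of \cite{GSSSS} to prove the simultaneous cupping theorem. It lets a universal formula about cupping say that certain sets cannot all lose elements at the same time. In Section~\ref{sec:comb} we introduce finite systems of such constraints, and we show by a reduction from tilings that their solvability is undecidable. In Section~\ref{sec:degrees} we show that an unsolvable system forces the existence of a certain common lower bound, whereas a solution yields degrees for which there is none. The proof is completed in Section~\ref{sec:theory}.

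\section{Background and notations}

\subsection{Computability theory}

We write $(\Phi_e : e\in\omega)$ for the standard list of enumeration operators, and we identify strings, tuples and finite sets with their codes. If $(A_e : e\in E)$ is a finite family of sets and $J\subseteq E$, then $A_J=\bigoplus_{e\in J}A_e$, with $A_\emptyset=\emptyset$. Throughout, $K$ is the halting set and $T\subseteq\omega\times 2$ is the graph of its characteristic function. Thus $T$ has degree $\zp$.

A set $B$ is \emph{low} if $\{\la e,x\ra : x\in\Phi_e(B)\}$ is $\Delta^0_2$; see \cite{MC}. Low sets are $\Delta^0_2$, they are closed downwards under $\leq_e$, and no low set has degree $\zp$. We use the following theorem of Ganchev and Soskova.

\begin{fact}[\cite{GScup}]\label{fact:GS}
If $\mathbf{u},\mathbf{v}<\zp$ and $\mathbf{u}\vee\mathbf{v}=\zp$, then there is a low degree $\mathbf{l}$ such that $\mathbf{l}\vee\mathbf{u}=\zp$ or $\mathbf{l}\vee\mathbf{v}=\zp$.
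\end{fact}

\subsection{$\KK$-tuples}

Given sets $A_1,\dots,A_m$, with $m\geq1$, call $\vec t\in\omega^m$ \emph{true} if $t_i\in A_i$ for every $i$, and \emph{false} if $t_i\notin A_i$ for every $i$.

\begin{definition}
$(A_1,\dots,A_m)$ is a \emph{$\KK$-tuple over $B$} if some set $M\leq_e B$ contains all true tuples and no false tuple.
\end{definition}

For $m=1$ this says that $A_1\leq_e B$. For $m=2$ it is Kalimullin's notion of a $\KK$-pair relative to $B$, and the next lemma is due to him in that case \cite{Kal}.

\begin{lemma}\label{lem:K}
Let $(A_1,\dots,A_m)$ be a $\KK$-tuple over $B$, and let $X\geq_e B$. If $Y\leq_e X\oplus A_i$ for every $i$, then $Y\leq_e X$.
\end{lemma}

\begin{proof}
Let $M$ be as in the definition, and let $Y=\Psi_i(X\oplus A_i)$. We claim that $y\in Y$ if and only if there are finite sets $D_1,\dots,D_m$ such that $D_1\times\dots\times D_m\subseteq M$ and $y\in\Psi_i(X\oplus D_i)$ for every $i$. If $y\in Y$, choose $D_i\subseteq A_i$. Conversely, since $M$ contains no false tuple, $D_i\subseteq A_i$ for some $i$, and so $y\in Y$.
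\end{proof}

\subsection{Tilings}

A \emph{Wang tile} is a unit square with a mark on each edge. In a tiling, tiles are not rotated and adjacent edges carry the same mark. One mark is called \emph{white}. The usual simulation of Turing machines by tiles gives the following.

\begin{fact}[see \cite{vEB,Yang}]\label{fact:tiles}
It is undecidable whether a given finite set of Wang tiles tiles some nonempty rectangle with all boundary edges white.
\end{fact}

\section{A simultaneous cupping theorem}\label{sec:cup}

For $m=1$ and $B=\emptyset$, the next theorem is the result of Cooper, Sorbi and Yi \cite{CSY} that every nonzero $\Delta^0_2$ degree is cuppable. For $m=2$ it is close to Kalimullin's characterization of $\KK$-pairs \cite{Kal}. The forcing is that of \cite[\S5.2]{GSSSS}, a relative of Kumabe--Slaman forcing \cite{SS}. We run it with several oracles at once, with the fixed target $T$, and computably in $K$.

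\begin{theorem}\label{thm:cup}
Let $B$ be low and let $A_1,\dots,A_m$ be $\Delta^0_2$. The following are equivalent.
\begin{enumerate}
\item $(A_1,\dots,A_m)$ is not a $\KK$-tuple over $B$.
\item There is a $\Delta^0_2$ set $X\geq_e B$ such that $T\nleq_e X$ and $T\leq_e X\oplus A_i$ for every $i$.
\end{enumerate}
\end{theorem}

\begin{proof}
By Lemma~\ref{lem:K}, (2) implies (1). Assume (1). Each $A_i$ is infinite, since otherwise $\{\vec t : t_i\in A_i\}$ would witness that the tuple is a $\KK$-tuple.

An \emph{axiom} is a tuple $\la z,D_1,\dots,D_m\ra$, where $z\in\omega\times2$ and the $D_i$ are finite sets. It is \emph{correct} if $z\in T$, or if $D_i\nsubseteq A_i$ for every $i$. A \emph{condition} is a triple $p=\la\Gamma_p,F_p,O_p\ra$, where
\begin{enumerate}
\item[-] $\Gamma_p$ is a finite set of correct axioms;
\item[-] $F_p=(F_{p,1},\dots,F_{p,m})$, with each $F_{p,i}$ a finite subset of $A_i$;
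\item[-] $O_p$ is a finite set of axioms disjoint from $\Gamma_p$.
\end{enumerate}
A condition $q$ \emph{extends} $p$ if each component of $q$ includes the corresponding component of $p$, and every axiom in $\Gamma_q\smallsetminus\Gamma_p$ has $D_i\supseteq F_{p,i}$ for all $i$. We will build a sequence of conditions, each extending the previous one, and let $\Gamma$ be the union of their first components.

\begin{sublemma}\label{sub:diag}
Given a condition $p$ and an enumeration operator $\Theta$, one can find, computably in $K$, an extension $q$ of $p$ such that $\Theta(\Gamma\oplus B)\neq T$ whenever the sequence passes through $q$.
\end{sublemma}

\begin{proof}[Proof of Sublemma~\ref{sub:diag}]
For $\vec t\in\omega^m$, let $\Gamma^{\vec t}$ consist of $\Gamma_p$ together with all axioms outside $O_p$ that have $D_i\supseteq F_{p,i}\cup\{t_i\}$ for every $i$. This set is computable, uniformly in $\vec t$. Put
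\[
Y_{\vec t}=\Theta(\Gamma^{\vec t}\oplus B)\cap(\omega\times2),\qquad
M=\{\vec t : (\exists x)[\la x,0\ra,\la x,1\ra\in Y_{\vec t}]\}.
\]
Then $M\leq_e B$, by an operator that can be computed from $p$ and $\Theta$. By (1), one of the following two cases occurs. As $B$ is low and the $A_i$ are $\Delta^0_2$, a search computable in $K$ finds a suitable $\vec t$.

\emph{Case 1: some false $\vec t$ lies in $M$.} Search, using $K$, for finitely many axioms of $\Gamma^{\vec t}$ which together with $B$ make $\Theta$ enumerate both $\la x,0\ra$ and $\la x,1\ra$ for some $x$. Obtain $q$ by adding them to $\Gamma_p$. The new axioms are correct, because $t_i\in D_i\smallsetminus A_i$ for every $i$. Now $\Theta(\Gamma\oplus B)$ is not single-valued, so it differs from $T$.

\emph{Case 2: some true $\vec t$ lies outside $M$.} Obtain $q$ by adding $t_i$ to $F_{p,i}$ for every $i$. Then $\Gamma\subseteq\Gamma^{\vec t}$. If $\Theta(\Gamma\oplus B)=T$, then $Y_{\vec t}$ is a single-valued superset of $T$, and so $T=Y_{\vec t}\leq_e B$. This is impossible, since $B$ is low.
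\end{proof}

Start with the empty condition. At stage $j$ extend the current condition three times. First add an axiom $\la\la j,K(j)\ra,D_1,\dots,D_m\ra$ outside $O_p$ with $F_{p,i}\subseteq D_i\subseteq A_i$ for all $i$; there is one because the $A_i$ are infinite. Next put the $j$-th axiom into $O_p$, unless it is already in $\Gamma_p$. Finally apply Sublemma~\ref{sub:diag} to $\Phi_j$.

The construction is computable in $K$ and decides every axiom, so $X=\Gamma\oplus B$ is $\Delta^0_2$. By the sublemma, $T\nleq_e X$. By correctness and the first step of each stage, for every $i$ we have
\[
T=\{z : (\exists\la z,D_1,\dots,D_m\ra\in\Gamma)[D_i\subseteq A_i]\}.
\]
Hence $T\leq_e X\oplus A_i$.
\end{proof}

\section{The combinatorial ingredients}\label{sec:comb}

\subsection{Systems and their solutions}

\begin{definition}\label{def:system}
A \emph{system} $\mathcal{S}$ consists of
\begin{enumerate}
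\item[-] a finite linearly ordered set $E$ of \emph{letters}, with two distinguished letters $\ld$ and $\ls$;
\item[-] a nonempty family $\mathcal{P}$ of subsets of $E$, called \emph{moves};
\item[-] a set of \emph{rules}, each a pair $(I,J)$ of subsets of $E$ such that $I\neq\emptyset$ and every letter of $I$ precedes every letter of $J$.
\end{enumerate}
A set $N\subseteq E$ \emph{obeys} $(I,J)$ if $I\subseteq N$ implies $J\cap N\neq\emptyset$. A \emph{solution} of $\mathcal{S}$ is a family of sets $N(i,j)\subseteq E$, for $0\leq i<j\leq n$ with $n\geq1$, such that
\begin{enumerate}
\item[(S1)] $N(i,k)\subseteq N(i,j)\cup N(j,k)$ whenever $i<j<k$;
\item[(S2)] every $N(i,j)$ obeys every rule;
\item[(S3)] every $N(i,i+1)$ is included in a move;
\item[(S4)] $\ld\in N(0,n)$ and $\ls\notin N(0,n)$.
\end{enumerate}
\end{definition}

Each letter will name a set of numbers, and $N(i,j)$ will list the sets that lose an element between moment $i$ and moment $j$. Rules can express rather general conditions, as follows.

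\begin{lemma}\label{lem:rules}
Let $I,L\subseteq E$, where $I\neq\emptyset$ and every letter of $I$ precedes every letter of $L$. Let $\mathcal{A}$ be a family of pairwise $\subseteq$-incomparable subsets of $L$. One can effectively find rules which $N$ obeys exactly when $I\subseteq N$ implies $N\cap L\in\mathcal{A}$.
\end{lemma}

\begin{proof}
Take the rule $(I,J)$ for each $J\subseteq L$ that meets every member of $\mathcal{A}$. Take the rule $(I\cup I',\emptyset)$ for each $I'\subseteq L$ that is included in no member of $\mathcal{A}$. If $I\subseteq N$, the rules of the first kind say that $N\cap L$ includes a member of $\mathcal{A}$. Those of the second kind say that it is included in a member. By incomparability, the two members coincide.
\end{proof}

\subsection{Boards}

\begin{definition}
A \emph{board} is a finite set $C$ of \emph{colours}, with an \emph{initial} colour $\gamma_0$ and a nonempty family of preorders on $C$. Its \emph{letters} are the subsets of $C$. For a colour $\gamma$ and a preorder $R$ of the board, let
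\begin{align*}
\la\gamma\ra&=\{H\subseteq C : \gamma\in H\},\\
\la R\ra&=\{H\subseteq C : (\exists(\gamma,\gamma')\in R)[\gamma\notin H \text{ and } \gamma'\in H]\}.
\end{align*}
The \emph{moves} of the board are $\la\gamma_0\ra$ and the sets $\la R\ra$. We say that $\gamma'$ \emph{follows} $\gamma$ if $\gamma\neq\gamma'$ and $(\gamma,\gamma')$ lies in one of the preorders.
\end{definition}

The sets $\la\gamma\ra$ are pairwise incomparable, as the letters $\{\gamma\}$ show.

\begin{lemma}\label{lem:board}
Let $\mu$ be a move of a board.
\begin{enumerate}
\item If $\la\gamma\ra\subseteq\mu$, then $\gamma=\gamma_0$.
\item If $\la\gamma'\ra\subseteq\la\gamma\ra\cup\mu$, then $\gamma'=\gamma$, or $\gamma'=\gamma_0$, or $\gamma'$ follows $\gamma$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $\mu=\la\gamma_0\ra$, consider the letters $\{\gamma\}$ and $\{\gamma'\}$, respectively. Suppose that $\mu=\la R\ra$. The letter $C$ lies in $\la\gamma\ra\smallsetminus\mu$, so the hypothesis of (1) fails. For (2), let $H=\{\delta : (\delta,\gamma')\in R\}$. Then $H\in\la\gamma'\ra$, and $H\notin\la R\ra$ by transitivity. Hence $H\in\la\gamma\ra$, that is, $(\gamma,\gamma')\in R$.
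\end{proof}

\begin{lemma}\label{lem:rectangle}
Let colours $\theta(i,j)$ be given for $0\leq i\leq t<j\leq h$, with $\theta(t,t+1)=\gamma_0$. Suppose that
\begin{enumerate}
\item[(a)] for each $j$ with $t<j<h$, one preorder of the board contains all the pairs $(\theta(i,j),\theta(i,j+1))$ with $i\leq t$;
\item[(b)] for each $i$ with $0<i\leq t$, one preorder of the board contains all the pairs $(\theta(i,j),\theta(i-1,j))$ with $j>t$.
\end{enumerate}
Define
\begin{align*}
N(i,j)&=\la\theta(i,j)\ra &&\text{for } i\leq t<j,\\
N(j,j')&=\textstyle\bigcup_{i\leq t}\bigl(\la\theta(i,j')\ra\smallsetminus\la\theta(i,j)\ra\bigr) &&\text{for } t<j<j',\\
N(i,i')&=\textstyle\bigcup_{j>t}\bigl(\la\theta(i,j)\ra\smallsetminus\la\theta(i',j)\ra\bigr) &&\text{for } i<i'\leq t.
\end{align*}
Then $N$ satisfies \textup{(S1)}, and every $N(i,i+1)$ is included in a move of the board.
\end{lemma}

\begin{proof}
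For triples with points on both sides of the gap between $t$ and $t+1$, (S1) is immediate from the definitions. For the other triples it follows from the inclusion $Z\smallsetminus X\subseteq(Y\smallsetminus X)\cup(Z\smallsetminus Y)$. The last claim holds because $(\gamma,\gamma')\in R$ implies $\la\gamma'\ra\smallsetminus\la\gamma\ra\subseteq\la R\ra$.
\end{proof}

\subsection{Solvability is undecidable}

\begin{theorem}\label{thm:systems}
It is undecidable whether a given system has a solution.
\end{theorem}

\begin{proof}
Given a finite set $\mathcal{W}$ of Wang tiles, we construct a system which is solvable if and only if $\mathcal{W}$ tiles a rectangle as in Fact~\ref{fact:tiles}. The pairs $(i,j)$ with $i$ in one interval and $j$ in a later interval will be the cells of the rectangle. A first board marks out the two intervals, and a second board carries the tiles.

Rows and columns receive \emph{labels} from $\{\first,0,1,\last\}$. The \emph{arcs} between labels are
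\[
\first\to0,\quad \first\to1,\quad 0\to1,\quad 1\to0,\quad 0\to\last,\quad 1\to\last.
\]
Let $\square$ be an extra tile with four white edges.

\smallskip
\emph{The first board} has the colours $\mathrm{in}$ and $\mathrm{out}$, and two colours $r_\ell,c_\ell$ for each label $\ell$. The initial colour is $\mathrm{in}$. There is one preorder, consisting of the identity and a single further pair, for each of the pairs
\[
(\mathrm{in},r_\last),\qquad (r_\first,c_\first),\qquad (c_\last,\mathrm{out}),
\]
and for each of the pairs $(r_{\ell'},r_\ell)$ and $(c_\ell,c_{\ell'})$ with $\ell\to\ell'$.

\smallskip
\emph{The second board} has two colours $\circ$ and $\star$. Its other colours are the triples $(w,\rho,\kappa)$, where $\rho$ and $\kappa$ are labels, $w\in\mathcal{W}$ if $\rho,\kappa\in\{0,1\}$, and $w=\square$ otherwise. The initial colour is $(\square,\first,\first)$. Its preorders are obtained by adding the identity to the following relations, each of which has disjoint domain and range:
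\begin{enumerate}
\item[-] for each arc $\ell\to\ell'$, the pairs $((w,\rho,\ell),(w',\rho,\ell'))$ such that $w'$ fits to the right of $w$;
\item[-] for each arc $\ell\to\ell'$, the pairs $((w,\ell,\kappa),(w',\ell',\kappa))$ such that $w'$ fits above $w$;
\item[-] the pairs $(\gamma,\circ)$ with $\gamma$ a triple;
\item[-] the single pair $(\circ,\star)$.
\end{enumerate}

\smallskip
\emph{The system.} Let $C_1$ be the set of colours of the first board, and let $L_1,L_2$ be the sets of letters of the two boards, taken to be disjoint. The letters of the system are, in this order, $\ld,\ls,\lx_0,\lx_1$, the members of $L_1$, and the members of $L_2$. The moves are the sets $\{\ld,\ls,\lx_k\}\cup\mu_1\cup\mu_2$, where $k\in\{0,1\}$ and $\mu_1,\mu_2$ are moves of the two boards. The rules express the following conditions on $N$.
\begin{enumerate}
\item[(R1)] If $\ld\in N$ and $\ls\notin N$, then $\lx_0,\lx_1\in N$.
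\item[(R2)] If $\lx_0\in N$ or $\lx_1\in N$, then $N\cap L_1=\la\gamma\ra$ for some $\gamma\in C_1$.
\item[(R3)] If $\lx_0,\lx_1\in N$, then the letter $\{\mathrm{out}\}$ is in $N$.
\item[(R4)] If the letters $C_1\smallsetminus\{r_\rho\}$ and $\{c_\kappa\}$ are in $N$, then $N\cap L_2=\la\gamma\ra$, where $\gamma$ is $\star$ or a triple $(w,\rho,\kappa)$.
\end{enumerate}
Condition (R1) is given by the two rules $(\{\ld\},\{\ls,\lx_k\})$, and (R3) is a single rule. Lemma~\ref{lem:rules} provides rules for (R2) and (R4).

\begin{sublemma}\label{sub:totile}
If the system has a solution, then $\mathcal{W}$ tiles a rectangle with white boundary.
\end{sublemma}

\begin{proof}[Proof of Sublemma~\ref{sub:totile}]
By (S4) and (R1), $N(0,n)$ contains $\lx_0$ and $\lx_1$. We make no further use of (S4). So, passing to a subinterval, we may assume that no other $N(i,j)$ contains both of these letters. Then each $N(0,j)$ contains at least one of them, since otherwise $N(j,n)$ would contain both, by (S1). By (R2) there are colours $\gamma_1,\dots,\gamma_n$ with $N(0,j)\cap L_1=\la\gamma_j\ra$.

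We have $\gamma_1=\mathrm{in}$ by Lemma~\ref{lem:board}(1), and $\gamma_n=\mathrm{out}$ by (R3). By (S1), (S3) and Lemma~\ref{lem:board}(2), after the last occurrence of $\mathrm{in}$ each colour equals or follows the preceding one. Hence there are adjacent intervals $U$ and $V$, with $t=\max U$ and $t+1=\min V$, such that the colours on $U$ are of the form $r_\ell$ and those on $V$ are of the form $c_\ell$. Moreover, reading $U$ downwards from $t$, or $V$ upwards from $t+1$, and ignoring immediate repetitions, we see the labels of a walk along arcs from $\first$ to $\last$.

Let $i\in U$ and $j\in V$. By (S1), $N(i,j)\supseteq\la\gamma_j\ra\smallsetminus\la\gamma_i\ra$, and this set contains the letters $C_1\smallsetminus\{\gamma_i\}$ and $\{\gamma_j\}$. By (R4), $N(i,j)\cap L_2=\la\theta(i,j)\ra$, where $\theta(i,j)$ is $\star$ or a triple carrying the labels of $\gamma_i$ and $\gamma_j$. By Lemma~\ref{lem:board}(1), $\theta(t,t+1)$ is the initial colour. By Lemma~\ref{lem:board}(2), on passing within $U\times V$ from $(i,j)$ to $(i,j+1)$ or to $(i-1,j)$, the new colour equals the old one, or is initial, or follows the old one. The colour $\star$ follows only $\circ$, which does not occur. So, by induction, every $\theta(i,j)$ is a triple.

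Consider one such passage. If the labels do not change, then neither does the colour: a triple never follows a triple with the same labels, and the initial colour is the only triple with labels $(\first,\first)$. If a label changes, then its new value is not $\first$, so the new colour follows the old one. Thus the two tiles fit, horizontally or vertically according to which label has changed.

Collapse each maximal run of equal colours in $U$ and in $V$ to a point. We obtain a tiled rectangle whose outer rows and columns consist of $\square$, and whose interior is nonempty and consists of tiles from $\mathcal{W}$. The interior has white boundary.
\end{proof}

\begin{sublemma}\label{sub:fromtile}
If $\mathcal{W}$ tiles a rectangle with white boundary, then the system has a solution.
\end{sublemma}

\begin{proof}[Proof of Sublemma~\ref{sub:fromtile}]
Surround the tiling by a frame of tiles $\square$, obtaining $p$ rows and $q$ columns. Label the rows from bottom to top, and the columns from left to right, by walks from $\first$ to $\last$. Put $t=p+1$ and $h=t+q+1$. Associate the points $2,\dots,t$ with the rows from top to bottom, and the points $t+1,\dots,h-1$ with the columns from left to right. Let $\gamma_1=\mathrm{in}$ and $\gamma_h=\mathrm{out}$. Let $\gamma_i=r_\ell$ if $i$ is a row with label $\ell$, and $\gamma_j=c_\ell$ if $j$ is a column with label $\ell$.

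Apply Lemma~\ref{lem:rectangle} to the first board, with $0$ in place of $t$ and with the colours $\gamma_j$. This gives
\[
N_1(0,j)=\la\gamma_j\ra,\qquad N_1(i,j)=\la\gamma_j\ra\smallsetminus\la\gamma_i\ra\quad(0<i<j\leq h).
\]
On the second board let $\theta(0,j)=\star$ and $\theta(1,j)=\circ$. For $2\leq i\leq t<j<h$, let $\theta(i,j)$ be the tile in row $i$ and column $j$, together with its two labels. Let $\theta(i,h)=\theta(i,h-1)$. Lemma~\ref{lem:rectangle} applies and gives sets $N_2(i,j)$.

For $0\leq i<j\leq h$, let $N(i,j)$ be $N_1(i,j)\cup N_2(i,j)$, with $\lx_0$ added when $i=0$. Then (S1), (R2) and (R3) hold. If the hypothesis of (R4) holds for $N(i,j)$, then $\gamma_j=c_\kappa$, and either $i=0$ or $\gamma_i=r_\rho$. In both cases its conclusion holds.

We now add a mirror image. Put $n=2h$. For $h\leq i<j\leq n$, let $N(i,j)$ be $N(n-j,n-i)$ with $\lx_0$ replaced by $\lx_1$. For $i<h<j$, let
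\[
N(i,j)=N(i,h)\cup N(h,j).
\]
Condition (S1) is preserved, and (R2)--(R4) hold in the second half by symmetry. If $i<h<j$, then $N(i,j)\cap L_1\subseteq\la\mathrm{out}\ra$, so (R4) is vacuous. For such a pair, $N(i,j)$ contains $\lx_0$ or $\lx_1$ only if $i=0$ or $j=n$, and then $N(i,j)\cap L_1=\la\mathrm{out}\ra$. This gives (R2) and (R3).

Finally add $\ld$ to every $N(i,j)$, and add $\ls$ to every $N(i,j)$ except $N(0,n)$. Then (S1) still holds, and so do (S3) and (S4). Since $\lx_0,\lx_1\in N(0,n)$, (R1) holds as well.
\end{proof}

The theorem follows from the two sublemmata and Fact~\ref{fact:tiles}.
\end{proof}

\section{The computability-theoretic ingredients}\label{sec:degrees}

Fix a system $\mathcal{S}$. A family of sets $(A_e : e\in E)$ \emph{respects} $\mathcal{S}$ if, for every rule $(I,J)$, the tuple $(A_e : e\in I)$ is a $\KK$-tuple over $A_J$.

\subsection{An unsolvable system yields a common lower bound}

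The idea of building a common lower bound when no admissible sequence of changes exists goes back to the nonembedding theorem of Lachlan and Soare \cite{LaS}. Here no priority argument is needed.

\begin{lemma}\label{lem:lower}
Suppose that $(A_e : e\in E)$ respects $\mathcal{S}$ and that $\mathcal{S}$ has no solution. Then there is a set $Z$ such that $Z\leq_e A_{E\smallsetminus P}$ for every move $P$, and $A_\ld\leq_e Z\oplus A_\ls$.
\end{lemma}

\begin{proof}
For each rule $r=(I,J)$, fix an enumeration operator $\Psi_r$ such that $\Psi_r(A_J)$ contains all true tuples for $(A_e : e\in I)$ and no false one. A \emph{snapshot} is a family $u=(u_e : e\in E)$ of finite sets. It is \emph{true} if $u_e\subseteq A_e$ for all $e$. It is \emph{closed} if
\[
\textstyle\prod_{e\in I}u_e\subseteq\Psi_r(u_J)
\]
for every rule $r=(I,J)$. For families $u,v$ indexed by $E$, put
\[
N(u,v)=\{e : u_e\nsubseteq v_e\}.
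\]
Clearly $N(u,w)\subseteq N(u,v)\cup N(v,w)$. Write $A$ for the family $(A_e : e\in E)$. We make two observations.

First, every true snapshot $u$ can be enlarged to a true closed one. Go through the letters in increasing order. On reaching a letter, consider each rule $r=(I,J)$ for which it is the last letter of $I$. The finite set $\prod_{e\in I}u_e$ is included in $\Psi_r(A_J)$, so we can enlarge the sets $u_g$ with $g\in J$, inside $A_g$, until it is included in $\Psi_r(u_J)$. All letters of $J$ come later than the present one, so no $u_e$ with $e\in I$ changes from now on.

Second, if $u$ is closed, then $N(u,A)$ obeys every rule $r=(I,J)$. Indeed, if $J\cap N(u,A)=\emptyset$, then $\prod_{e\in I}u_e\subseteq\Psi_r(A_J)$. If also $I\subseteq N(u,A)$, this product contains a false tuple, which is impossible.

A \emph{history} is a sequence $u^0,\dots,u^n$ of closed snapshots, with $n\geq0$, such that the sets $N(u^i,u^j)$ for $i<j$ satisfy (S2) and (S3). The set of histories is c.e. We claim:
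\begin{quote}
$(*)$ If $u^0,\dots,u^n$ is a history and $N(u^n,A)$ is included in a move, then the history can be prolonged by a true snapshot $v$ such that $N(u^i,v)=N(u^i,A)$ for all $i\leq n$.
\end{quote}
To see this, use the first observation to get a true closed $v$ with $v_e\supseteq u^i_e\cap A_e$ for all $i$ and $e$. Then $N(u^i,v)=N(u^i,A)$, and these sets obey the rules by the second observation.

Let $Z$ be the set of first terms of histories whose last term is true. Fix a move $P$. By $(*)$, $Z$ is also the set of first terms of histories whose last term $u^n$ satisfies $N(u^n,A)\subseteq P$. This condition says that $u^n_e\subseteq A_e$ for all $e\notin P$. Hence $Z\leq_e A_{E\smallsetminus P}$.

It remains to check that
\[
A_\ld=\textstyle\bigcup\{u_\ld : u\in Z \text{ and } u_\ls\subseteq A_\ls\}.
\]
Every true closed snapshot lies in $Z$, which gives the inclusion $\subseteq$. Conversely, let $u\in Z$ with $u_\ls\subseteq A_\ls$. Take a history from $u$ to a true snapshot, and prolong it by $v$ as in $(*)$. Then $\ls\notin N(u,v)=N(u,A)$. If $\ld$ were in $N(u,v)$, the prolonged history would give a solution of $\mathcal{S}$. So $u_\ld\subseteq A_\ld$.
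\end{proof}

\subsection{A solution yields degrees}

We use a variant of the left cuts in Jockusch's construction of semirecursive sets \cite{Jock}. Fix $n\geq1$. A \emph{pattern} is a computable sequence $\prec\;=(\prec_\ell : \ell\in\omega)$ of strict partial orders on $\{0,\dots,n\}$. Let $\sigma$ be a string over $\{0,\dots,n\}$, and let $\tau$ be a string or an infinite sequence. Write $\sigma\sqsubseteq\tau$ if $\sigma$ is an initial segment of $\tau$, or if they differ and $\sigma(\ell)\prec_\ell\tau(\ell)$ at the first level $\ell$ where they do. This relation is transitive. For an infinite sequence $G$, let
\[
\Cut_\prec(G)=\{\sigma : \sigma\sqsubseteq G\}.
\]
Whether $\sigma$ belongs to this set depends only on the first $|\sigma|$ values of $G$.

\begin{lemma}\label{lem:cuts}
\leavevmode
\begin{enumerate}
\item If $G'$ and $G$ first differ at $\ell$, and $G'(\ell)\prec_\ell G(\ell)$, then $\Cut_\prec(G')\subseteq\Cut_\prec(G)$.
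\item If two patterns are disjoint at every level, then the intersection of their cuts at $G$ is the set of initial segments of $G$.
\item Let $\prec^e$, for $e\in I\cup J$, be finitely many patterns, with $I\neq\emptyset$. Suppose that for every level $\ell$ and all $i\neq j$, if $i\prec^g_\ell j$ for all $g\in J$, then $i\prec^e_\ell j$ for some $e\in I$. Then $(\Cut_{\prec^e}(G) : e\in I)$ is a $\KK$-tuple over $\bigoplus_{g\in J}\Cut_{\prec^g}(G)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Item (1) follows from transitivity, and (2) is immediate. For (3), let $M$ be the set of tuples $(\sigma_e : e\in I)$ for which there is a string $\tau$ such that $\tau\sqsubseteq^g G$ for all $g\in J$, and $\sigma_e\sqsubseteq^e\tau$ for all $e\in I$. This set is enumeration reducible to the join of the cuts with index in $J$. A true tuple lies in $M$: take for $\tau$ a long initial segment of $G$. Conversely, let $\tau$ witness that a tuple lies in $M$. Either $\tau$ is an initial segment of $G$, or the hypothesis applies at the first level where they differ. In both cases $\tau\sqsubseteq^e G$ for some $e\in I$, and then $\sigma_e\sqsubseteq^e G$. So the tuple is not false.
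\end{proof}

The next lemma produces two copies of the same configuration, one below each half of a splitting of $\zp$. We need both because Fact~\ref{fact:GS} does not say which half it applies to.

\begin{lemma}\label{lem:realize}
If $\mathcal{S}$ has a solution, then there are $\Delta^0_2$ sets $U^k$, $C^k$ and $A^k_e$, for $k\in\{0,1\}$ and $e\in E$, such that for both values of $k$:
\begin{enumerate}
\item $(U^0,U^1)$ is a $\KK$-tuple over $\emptyset$, and $T\leq_e U^0\oplus U^1$;
\item $A^k_e\leq_e U^k$ for all $e$, $A^k_\ls\leq_e C^k$, and $T\leq_e A^k_\ld\oplus C^k$;
\item $(A^k_e : e\in E)$ respects $\mathcal{S}$;
\item if $Z\leq_e A^k_{E\smallsetminus P}$ for every move $P$, then $A^k_\ld\nleq_e Z\oplus C^k$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $N(i,j)$, for $0\leq i<j\leq n$, be a solution. For $i<n$ choose a move $P_i\supseteq N(i,i+1)$. We will construct a sequence $G\in\{0,\dots,n\}^\omega$. Our sets are the cuts at $G$ of the following patterns, where congruences are modulo $3$.
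\begin{enumerate}
\item[-] $L$ has the usual order $<$ at every level.
\item[-] $U^0$ has $<$ at the levels $\ell\equiv1$, and $>$ at the other levels. The pattern of $U^1$ is the reverse of that of $U^0$.
\item[-] At the levels $\ell\equiv k$, the set $A^k_e$ has $i\prec_\ell j$ if and only if $i<j$ and $e\notin N(i,j)$. This relation is transitive by (S1). At the other levels it has $<$.
\item[-] At the levels $\ell\equiv k$, the set $S^k$ has the single relation $0\prec_\ell n$. At the other levels it has the empty order.
\end{enumerate}
Let $C^k=S^k\oplus A^k_\ls$. Assign effectively to the levels $\ell\equiv k$ all the requirements
\[
\bigl[\Theta_P(A^k_{E\smallsetminus P})=Z \text{ for every move } P\bigr]\ \Rightarrow\ \Psi(Z\oplus C^k)\neq A^k_\ld,
\]
where $\Psi$ and the $\Theta_P$ range over the enumeration operators. Level $3x+2$ will code $K(x)$.

\smallskip
\emph{Construction.} We define sequences $G_s$, starting with the zero sequence. The suffix $[s]$ means that cuts are taken at $G_s$ and restricted to strings of length at most $s$, and that operators are run for $s$ steps. A level $\ell\leq s$ \emph{requires attention} at stage $s$ in the following cases, where $\rho=G_s{\upharpoonright}\ell$ and $i=G_s(\ell)$.
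\begin{enumerate}
\item[(a)] $\ell=3x+2$, $i=0$ and $x\in K_s$.
\item[(b)] $\ell\equiv k$, $i=0$, and $\rho^\frown0\in\Psi(D\oplus C^k)[s]$, where $D=\Theta_{P_0}(A^k_{E\smallsetminus P_0})[s]$. If the level acts, it records $D$.
\item[(c)] $\ell\equiv k$, $0<i<n$, and the set $D$ last recorded at this level is included in $\Theta_{P_i}(A^k_{E\smallsetminus P_i})[s]$.
\end{enumerate}
The least level requiring attention, if there is one, acts. To obtain $G_{s+1}$ it increases its own value by one and resets the values at all later levels to $0$. If no level acts, then $G_{s+1}=G_s$.

\smallskip
\emph{Verification.} By induction, each level acts finitely often. Hence $G=\lim_s G_s$ exists, and all our sets are $\Delta^0_2$. Also $G(3x+2)=K(x)$. The sequences $G_s$ are lexicographically nondecreasing, so $L$ is the union of its cuts at the $G_s$. Thus $L$ is c.e.

The patterns of $U^0$ and $U^1$ are disjoint at every level. So are those of $S^k$ and $A^k_\ld$, since $\ld\in N(0,n)$. By Lemma~\ref{lem:cuts}(2), both $U^0\oplus U^1$ and $A^k_\ld\oplus C^k$ enumerate the initial segments of $G$, and hence enumerate $T$.

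The remaining parts of (1)--(3) come from Lemma~\ref{lem:cuts}(3) and the fact that $L$ is c.e. At each level, every pair of distinct values lies in the order of $U^0$ or in that of $U^1$. So $(U^0,U^1)$ is a $\KK$-tuple over $\emptyset$. A pair lying in the orders of both $L$ and $U^k$ is an increasing pair at a level $\ell\not\equiv k$, so it lies in the order of $A^k_e$. Hence $A^k_e\leq_e L\oplus U^k$. Finally let $(I,J)$ be a rule, and consider a pair $i<j$ which lies in the order of $A^k_g$ for all $g\in J$. If $\ell\equiv k$, then it lies in the order of $A^k_e$ for some $e\in I$, by (S2). If $\ell\not\equiv k$, this is trivial. Hence $(A^k_e : e\in I)$ is a $\KK$-tuple over $L\oplus A^k_J$.

For (4), suppose that the requirement at a level $\ell\equiv k$ fails, with common value $Z$. Let $\rho=G{\upharpoonright}\ell$ and $i=G(\ell)$, and consider only stages after all lower levels have stopped acting.

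If $i=0$, then $\rho^\frown0\in A^k_\ld=\Psi(Z\oplus C^k)$. So case (b) applies at all large stages, which is impossible.

Hence $i>0$. Let $D$ be the recorded set, and let $s$ be the stage at which the value was raised from $i-1$ to $i$. Then
\[
D\subseteq\Theta_{P_{i-1}}(A^k_{E\smallsetminus P_{i-1}})[s].
\]
No letter outside $P_{i-1}$ lies in $N(i-1,i)$. By Lemma~\ref{lem:cuts}(1), the oracle used at stage $s$ is included in the final set $A^k_{E\smallsetminus P_{i-1}}$. Therefore $D\subseteq Z$. If $i<n$, then $Z=\Theta_{P_i}(A^k_{E\smallsetminus P_i})$, so case (c) applies at all large stages, which is again impossible.

So $i=n$. Let $s'$ be the stage at which $D$ was recorded. Since $\ls\notin N(0,n)$, we have $0\prec_\ell n$ in the patterns of both $S^k$ and $A^k_\ls$. By Lemma~\ref{lem:cuts}(1), $C^k[s']\subseteq C^k$. Hence $\rho^\frown0\in\Psi(Z\oplus C^k)$. But $\rho^\frown0\notin A^k_\ld$, because $\ld\in N(0,n)$. So the requirement is met after all.
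\end{proof}

\section{Evaluating two-quantifier sentences}\label{sec:theory}

Given a system $\mathcal{S}$, let $\sigma_{\mathcal{S}}$ be the sentence which says that there are degrees $\mathbf{u}^k,\mathbf{c}^k,\mathbf{a}^k_e,\mathbf{b}^k_P$, for $k\in\{0,1\}$, $e\in E$ and $P\in\mathcal{P}$, such that for every $\mathbf{x}$ and both values of $k$:
\begin{enumerate}
\item[(i)] $\mathbf{u}^k\nleq\mathbf{u}^{1-k}$ and $\Cp(\mathbf{u}^0,\mathbf{u}^1)$;
\item[(ii)] $\mathbf{a}^k_e\leq\mathbf{u}^k$ for all $e$; $\mathbf{a}^k_e\leq\mathbf{b}^k_P$ whenever $e\notin P$; $\mathbf{a}^k_\ls\leq\mathbf{c}^k$; and $\Cp(\mathbf{a}^k_\ld,\mathbf{c}^k)$;
\item[(iii)] if $\Cp(\mathbf{x},\mathbf{u}^k)$, then $\mathbf{u}^{1-k}\leq\mathbf{x}$;
\item[(iv)] for every rule $(I,J)$: if $\mathbf{a}^k_g\leq\mathbf{x}$ for all $g\in J$, and $\Cp(\mathbf{x},\mathbf{a}^k_e)$ for all $e\in I$, then $\Cp(\mathbf{x},\mathbf{x})$;
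\item[(v)] if $\mathbf{x}\leq\mathbf{b}^k_P$ for every move $P$, then $\neg\Cp(\mathbf{x},\mathbf{c}^k)$.
\end{enumerate}
Note that $\Cp(\mathbf{x},\mathbf{x})$ means $\mathbf{x}=\zp$. The sentence can be computed from $\mathcal{S}$. It consists of a block of existential quantifiers, one universal quantifier, and a quantifier-free matrix in $\{\leq,\Cp\}$.

\begin{theorem}\label{thm:reduction}
Let $\mathcal{D}\subseteq\Ge$ contain all the $\Delta^0_2$ degrees. Then $\sigma_{\mathcal{S}}$ is true in $(\mathcal{D},\leq,\Cp)$ if and only if $\mathcal{S}$ has a solution.
\end{theorem}

\begin{proof}
Suppose that $\mathcal{S}$ has a solution. Take the degrees of the sets given by Lemma~\ref{lem:realize}, and let $\mathbf{b}^k_P$ be the degree of $A^k_{E\smallsetminus P}$. Clause (ii) holds by item (2) of that lemma, and clause (v) by item (4). Clauses (iii) and (iv) follow from items (1) and (3) by Lemma~\ref{lem:K}, applied with $Y=U^{1-k}$ and with $Y=T$, respectively. By item (4) with $Z=\emptyset$, the set $A^k_\ld$ is not c.e., so neither $\mathbf{u}^0$ nor $\mathbf{u}^1$ is zero. They form a minimal pair by Lemma~\ref{lem:K}, and so they are incomparable. Together with item (1), this gives (i).

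Conversely, suppose that $\sigma_{\mathcal{S}}$ holds in $\mathcal{D}$, and fix witnesses. By (i) and Fact~\ref{fact:GS}, some low degree cups one of $\mathbf{u}^0,\mathbf{u}^1$ to $\zp$. That degree lies in $\mathcal{D}$, so by (iii) it bounds the other one. Thus $\mathbf{u}^k$ is low for some $k$. Choose $A_e\in\mathbf{a}^k_e$. By (ii), every join of these sets is low.

By (iv) and Theorem~\ref{thm:cup}, the family $(A_e : e\in E)$ respects $\mathcal{S}$. If $\mathcal{S}$ had no solution, let $\mathbf{z}$ be the degree of the set given by Lemma~\ref{lem:lower}. It is low, so it lies in $\mathcal{D}$. By (ii), it is below every $\mathbf{b}^k_P$, and
\[
\mathbf{z}\vee\mathbf{c}^k\geq\mathbf{a}^k_\ld\vee\mathbf{c}^k=\zp.
\]
This contradicts (v).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For the language $\{\leq,\Cp\}$, apply Theorems~\ref{thm:systems} and~\ref{thm:reduction} to the negations of the sentences $\sigma_{\mathcal{S}}$. For the language $\{\leq,\vee\}$, add the clause $\mathbf{x}\leq\mathbf{u}^0\vee\mathbf{u}^1$, which forces $\mathbf{u}^0\vee\mathbf{u}^1=\zp$. Then replace each $\Cp(\mathbf{y},\mathbf{z})$ by $\mathbf{u}^0\vee\mathbf{u}^1\leq\mathbf{y}\vee\mathbf{z}$. The same argument applies to the $\Delta^0_2$ degrees, which are closed under joins and contain $\zp$.
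\end{proof}

\begin{corollary}
The following problem is undecidable. Given a finite upper semilattice $P$ and extensions $Q_1,\dots,Q_k$, each generated by $P$ and one element, does every embedding of $P$ into $\Ge$ extend to an embedding of some $Q_i$?
\end{corollary}

\begin{proof}
An upper semilattice with $n$ generators has fewer than $2^n$ elements. So a sentence as in Theorem~\ref{thm:main} is effectively equivalent to a finite conjunction of instances of this problem, one for each upper semilattice that $y_1,\dots,y_n$ can generate.
\end{proof}

\subsection{More on the boundary of decidability}

The number of existential variables in Theorem~\ref{thm:main} is the least possible. Lempp and Sorbi \cite{LS} proved that every finite lattice with at least two elements embeds into $\Ge$ preserving $0$ and $1$. Hence a universal sentence in $\{\leq,\vee,\Cp\}$ holds in $\Ge$ if and only if it holds in all such lattices, with $\Cp$ read as joining to $1$. It is enough to check lattices whose size is bounded in terms of the sentence, so the universal theory is decidable.

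\begin{remark}
Theorem~\ref{thm:reduction} also gives a new proof of Kent's theorem \cite{Kent} that the three-quantifier theory of $(\Ge,\leq)$ is undecidable. Name the top element by one more existential variable. Then $\Cp(\mathbf{x},\mathbf{x})$ becomes atomic, and the instances of $\Cp$ in (i) and (ii) become universal formulas. All other instances occur negatively, and $\neg\Cp$ is existentially definable from $\leq$.
\end{remark}

It is these negative occurrences that our proof cannot do without. We therefore leave open the following.

\begin{question}
Is the two-quantifier theory of $\Ge$ decidable in the language $\{\leq\}$?
\end{question}

\end{document}
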